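\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\M}{\mathbb M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Graph Mumford--Shah functionals below the connectivity threshold}
\author{Claude}
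\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Caroccia, Chambolle and Slep\v cev found the continuum limit of the Mumford--Shah functional on a random geometric graph with $n$ vertices and length scale $\e$, assuming $n\e^d\gg\log n$. We show that their limit is obtained if and only if $n\e^d\to\infty$. We also identify the almost sure $\Gamma$-limit when $n\e^d$ has a finite limit, in every dimension $d\ge2$. It is a Mumford--Shah functional whose two coefficients are given by cell formulas. They depend continuously on the local mean degree and vanish exactly at and below the percolation threshold.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Suppose that $n$ random points of $\R^d$ carry noisy labels, and that we wish to smooth the labels without blurring their jumps. Caroccia, Chambolle and Slep\v cev \cite{CCS} do this by minimizing a Mumford--Shah energy on the graph that links points at distance of order $\e_n$. Their main theorem says that this energy $\Gamma$-converges to a weighted Mumford--Shah functional with explicit constants, provided that
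\begin{equation}\label{old}
n\e_n^d/\log n\to\infty .
\end{equation}
The mean degree is proportional to $n\e_n^d$, and $\log n$ is the order at which the graph becomes connected. Condition \eqref{old} is described as optimal in \cite{CCS}, and it is the natural limit of arguments that move every point by $o(\e_n)$. Sparser graphs are cheaper to work with, so it is worth knowing what they approximate. We answer this for every value of $\lambda=\lim n\e_n^d\in[0,\infty]$.
\begin{itemize}
\item[I.] If $\lambda=\infty$, the $\Gamma$-convergence and compactness theorems of \cite{CCS} hold, however slowly the degree grows. No weaker condition gives the same limit.
\item[II.] If $\lambda<\infty$, the limit is again of Mumford--Shah type, with smaller coefficients that depend on the local intensity $\lambda\rho(x)$ of the sample.
\item[III.] The coefficients are continuous, and they are positive exactly above the percolation threshold. The critical intensity is included.
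\end{itemize}
When the threshold is reached somewhere in the domain, we assume that the supercritical region has a boundary of finite area. We show by example that this assumption cannot be dropped.

Sparse graphs have holes, and jumps can exploit them. We therefore replace the slicing argument of \cite{CCS} by a duality argument. Bounded divergence-free flows on a Poisson cloud give one inequality that holds on most large blocks and controls both terms of the energy. A contour argument removes the other blocks at a small relative cost.

\medskip
\emph{Organization.} Section~\ref{s:main} states the results. Section~\ref{s:tools} collects the topological and probabilistic tools, and Section~\ref{s:flows} constructs the flows. Sections~\ref{s:gamma} and~\ref{s:compact} prove $\Gamma$-convergence and compactness. Section~\ref{s:cor} treats the corollaries and the example. Two percolation lemmas are proved in the appendices.

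\subsection{Related works}
The functionals of \cite{CCS} discretize those of Gobbino and Mora \cite{GM}. The topology is due to Garc\'ia Trillos and Slep\v cev \cite{GTS}, who studied graph total variation. M\"uller and Penrose \cite{MP} treat Cheeger cuts under \eqref{old}. Mercer and van Gennip \cite{MvG} obtain Sobolev inequalities when $\e_n$ is comparable to the $\infty$-transport distance. Caroccia \cite{Car} proves compactness for $p$-Dirichlet energies at degree of order $\log n$.

At bounded degree, Ruf \cite{Ruf} obtains Mumford--Shah limits on stochastic lattices, which by assumption have no large holes or clumps. Braides and Piatnitski treat a weak membrane with random defects on $\Z^2$ \cite{BP1} and perimeter energies on planar Poisson--Voronoi graphs \cite{BP2}. Braides and Caroccia \cite{BC} homogenize the quadratic energy on planar Poisson clouds with a large interaction radius. Armstrong and Venkatraman \cite{AV1,AV2} give a quantitative theory of the graph Laplacian on Poisson clouds down to the percolation threshold. We know of no earlier $\Gamma$-limit for the functionals of \cite{CCS} outside \eqref{old}.

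Our surface coefficient is an analogue of the flow constant of lattice first passage percolation. For that constant, continuity is due to Rossignol and Th\'eret \cite{RT} and vanishing at criticality to Zhang \cite{Zh}. We borrow three further ideas. Duality between potential and solenoidal stationary fields is classical \cite{JKO}. Detecting $SBV$ functions through truncations goes back to Ambrosio and to Alberti and Mantegazza; see \cite[Chapter 4]{AFP}. Appendix~\ref{a:crit} adapts the seed construction of Barsky, Grimmett and Newman \cite{BGN}.

\section{Setting and main results}\label{s:main}

\subsection{Point cloud Mumford--Shah functional}
Let $d\ge2$, $p>1$ and $0\le q<p$. Let $\Omega\subset\R^d$ be a bounded open set with Lipschitz boundary. Let $\mu=\rho\,dx$ be a probability measure on $\Omega$, with $\rho$ continuous and positive on $\overline\Omega$. We assume:
\begin{itemize}
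\item[(A)] $\zeta:[0,\infty)\to[0,\infty)$ is concave and nondecreasing, $\zeta(0)=0$, $0<\zeta'(0)<\infty$, and $\Theta:=\sup\zeta<\infty$;
\item[(B)] $\eta:[0,\infty)\to[0,\infty)$ is nonincreasing and $0<\int_0^\infty(r^d+r^{p-q+d-1})\eta(r)\,dr<\infty$.
\end{itemize}
We write $\eta(z)=\eta(|z|)$ and $\eta_\e(z)=\e^{-d}\eta(z/\e)$. Let $X_1,X_2,\dots$ be independent with law $\mu$, let $V_n=\{X_1,\dots,X_n\}$, and let $\mu_n$ be the empirical measure. For $\e=\e_n$ and $u:V_n\to\R$ put
\[
z_{ij}=\frac{X_j-X_i}{\e},\qquad \nabla_{ij}u=\frac{u(X_j)-u(X_i)}{\e},\qquad
e_{ij}(u)=\frac1\e\,\zeta\big(\e|z_{ij}|^{-q}|\nabla_{ij}u|^p\big).
\]
The functional $\mathcal{GMS}_{\e_n,n}$ of \cite{CCS} is
\[
F_n(u)=\frac1{n^2}\sum_{i\ne j}\eta_\e(X_j-X_i)\,e_{ij}(u).
\]

\subsection{Continuum functionals}
A \emph{configuration} is a locally finite set $\omega\subset\R^d$. We view it as a graph, joining $x$ and $y$ if $\eta_{xy}:=\eta(y-x)>0$. The graph on $V_n$ is that of $V_n/\e$. Let $r_\eta=\sup\{r:\eta(r)>0\}$.

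Let $\cP_t$ be a Poisson process of intensity $t$, and let $\theta(t)$ be the probability that the component of $0$ in $\cP_t\cup\{0\}$ is infinite. Set $\theta(\infty)=1$ and $t_c=\inf\{t:\theta(t)>0\}$. If $r_\eta<\infty$, then $0<t_c<\infty$ \cite{Pen}. If $r_\eta=\infty$, then $t_c=0$ and $\theta(t)=1$ for $t>0$.

For $0\le t<\infty$ define a finite measure $\M_t$ on pairs $(\omega,z)$ by
\[
\int g\,d\M_t=\int_{\R^d}\eta(z)\,\E\, g(\cP_t\cup\{0,z\},z)\,dz ,
\]
and let $\M_\infty=\eta(z)\,dz$. Let $\cL$ be the algebra of bounded measurable functions $f(\omega)$ that depend only on $\omega\cap B_R$ for some $R$ and satisfy
\[
|Df(\omega,z)|\le C|z|\ \text{ for all }\omega,z,\qquad\text{where } Df(\omega,z):=f(\omega-z)-f(\omega).
\]
For $0\le t<\infty$ the \emph{effective coefficients} are
\begin{equation}\label{cell}
\vartheta(t)=\inf_{f\in\cL}\int|z_1+Df|^p|z|^{-q}\,d\M_t,\qquad
\sigma(t)=\inf_{f\in\cL}\int|z_1+Df|\,d\M_t .
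\end{equation}
We put $\vartheta(\infty)=\int|z_1|^p|z|^{-q}\eta\,dz$ and $\sigma(\infty)=\int|z_1|\eta\,dz$. These are the constants $\vartheta_\eta(p,q)$ and $\sigma_\eta$ of \cite{CCS}.

For $\lambda\in[0,\infty]$ let $\Omega_\lambda=\{x\in\Omega:\lambda\rho(x)>t_c\}$. For $u\in L^1(\Omega)$ define
\[
MS_\lambda(u)=\zeta'(0)\int_{\Omega_\lambda}\vartheta(\lambda\rho)\,|\nabla u|^p\rho^2\,dx+\Theta\int_{S_u\cap\Omega_\lambda}\sigma(\lambda\rho)\,\rho^2\,d\HH
\]
if $u\in GSBV(\Omega_\lambda)$, and $MS_\lambda(u)=\infty$ otherwise. Here $GSBV$ consists of the functions whose truncations lie in $SBV_{\rm loc}$ \cite{AFP}. Thus $MS_0=0$, and $MS_\infty$ is the limit functional of \cite{CCS} on its natural domain.

\subsection{Main results}
We always assume $\e_n\to0$. Except in Corollary~\ref{c:iff}, we also assume that $n\e_n^d\to\lambda\in[0,\infty]$.

\begin{theorem}[$\Gamma$-convergence]\label{t:gamma}
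Suppose that
\begin{equation}\label{bdry}
\HH(\Omega\cap\partial\Omega_\lambda)<\infty .
\end{equation}
Then almost surely $F_n$ $\Gamma$-converges to $MS_\lambda$ in $TL^1$. Without \eqref{bdry}, the liminf inequality still holds for all $u$, and the limsup inequality holds for bounded $u\in SBV^p(\Omega)$.
\end{theorem}

Condition \eqref{bdry} is automatic if $\lambda\in\{0,\infty\}$, if $\rho$ is constant, or if $r_\eta=\infty$. For Lipschitz $\rho$ it holds for almost every $\lambda$, by the coarea formula.

\begin{theorem}[Coefficients]\label{t:coef}
The functions $\vartheta$ and $\sigma$ are continuous and nondecreasing on $[0,\infty]$. Each vanishes exactly on $[0,t_c]$. For $t<\infty$ we have $\vartheta(t)<\vartheta(\infty)$ and $\sigma(t)<\sigma(\infty)$.
\end{theorem}

\begin{theorem}[Compactness]\label{t:compact}
Suppose that $\Omega_\lambda=\Omega$. Let $\cC_n$ be the union of the components of $V_n$ with at least $\log n$ vertices. Almost surely $\one_{\cC_n}\mu_n\wto\theta(\lambda\rho)\mu$, and the following holds. If
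\[
\sup_n\big(\|u_n\|_\infty+F_n(u_n)\big)<\infty ,
\]
then, after $u_n$ is replaced by a suitable constant on each component outside $\cC_n$, a subsequence converges in $TL^1$. If $\lambda=\infty$ or $r_\eta=\infty$, no replacement is needed.
\end{theorem}

The replacement does not increase the energy. It is needed when $\lambda$ and $r_\eta$ are finite. Indeed, the indicator of the isolated vertices then has zero energy, and by Lemma~\ref{l:lln} its weak limit lies strictly between $0$ and $1$.

\begin{corollary}\label{c:iff}
If $n\e_n^d\to\infty$, then almost surely $F_n$ $\Gamma$-converges to $MS_\infty$. For every other sequence $\e_n\to0$, almost surely it does not.
\end{corollary}

\begin{corollary}\label{c:min}
Let $\lambda=\infty$. Let $f$ be bounded and almost everywhere continuous, and let $Y_i$ be bounded, centered i.i.d.\ variables independent of the sample. Almost surely the minimizers of
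$F_n(u)+\frac1n\sum_i|u(X_i)-f(X_i)-Y_i|^2$
are relatively compact in $TL^1$, and their limit points minimize $MS_\infty(u)+\int|u-f|^2d\mu$.
\end{corollary}

\begin{proposition}\label{p:example}
Let $d=2$ and $r_\eta<\infty$. There are a continuous positive density on the square and a sequence with $0<\lambda<\infty$ for which \eqref{bdry} fails and, almost surely, $F_n$ does not $\Gamma$-converge to $MS_\lambda$.
\end{proposition}

\begin{remark}
We do not know whether \eqref{bdry} can be dropped for smooth $\rho$. We exclude $p=1$ because $MS_\infty$ is then not lower semicontinuous: a small jump costs more than a steep ramp.
\end{remark}

\section{Topology and probabilistic tools}\label{s:tools}

\subsection{Convergence of functions}
Following \cite{GTS}, $u_n\to u$ in $TL^1$ if there are couplings $\pi_n$ of $\mu$ and $\mu_n$ with $\int(|x-y|+|u(x)-u_n(y)|)\,d\pi_n\to0$. Almost surely $\mu_n\wto\mu$. By the triangle inequality, $TL^1$ convergence then means that for each $\delta>0$ there is a continuous $\phi$ with
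\begin{equation}\label{tl}
\int|u-\phi|\,d\mu\le\delta,\qquad \limsup_n\int|u_n-\phi|\,d\mu_n\le\delta .
\end{equation}
For any weakly convergent finite measures on a compact set, we say that $u_n\to u$ \emph{in measure} if \eqref{tl} holds with $1\wedge|\cdot|$ in place of $|\cdot|$. The joint laws of $(x,u_n(x))$ then converge weakly. We use the following criterion.

\smallskip
(K) \emph{Suppose that for every $\delta$, every subsequence has a further subsequence and a continuous $\phi$ with $\limsup\int1\wedge|u_n-\phi|\,d\mu_n\le\delta$. Then a subsequence converges in measure.}
\smallskip

Indeed, along a diagonal subsequence the functions $\phi$ for $\delta\to0$ are Cauchy in measure.

The $\Gamma$-upper limit is lower semicontinuous in $L^1$, and the graph of $MS_\lambda$ in $L^1\times\R$ is separable. It therefore suffices to prove the limsup inequality almost surely for each fixed $u$.

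\subsection{Laws of large numbers}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with probability $O(n^{-k})$ for every $k$. A Poisson process of intensity $n\rho$ has exactly $n$ points with probability at least $cn^{-1/2}$. So a property that holds w.o.p.\ for this \emph{Poissonized sample} holds for $V_n$ for all large $n$, almost surely.

Variables indexed by $A\subset\Z^d$ are \emph{$k$-dependent} if subfamilies at $\ell^\infty$-distance greater than $k$ are independent. For such variables with $|Y_a|\le B$, Hoeffding's inequality gives \cite{Jan}
\begin{equation}\label{hoef}
\Pb\Big(\Big|\sum_{a\in A}(Y_a-\E Y_a)\Big|\ge\delta\,\#A\Big)\le2\exp\Big(-\frac{\delta^2\,\#A}{2(k+1)^dB^2}\Big).
\end{equation}

Long edges are handled deterministically. Let $\gamma(z)=\eta(z)|z|^\alpha$ with $\alpha\ge0$, and let $R\ge r\ge1$. Let $N_a$ be the number of sample points in the cube $\e r(a+[0,1)^d)$, let $a(i)$ index the cube containing $X_i$, and let $W_a\ge1$. Then
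\begin{equation}\label{tail}
\sum_{|z_{ij}|>R}\gamma(z_{ij})W_{a(i)}\le Cr^{-d}\sum_a(N_aW_a)^2\int_{|z|>R/2}\gamma\,dz .
\end{equation}
To see this, group the pairs by $k=a(j)-a(i)$ and use $\sum_aN_aW_aN_{a+k}\le\sum_a(N_aW_a)^2$. By monotonicity of $\eta$, the value $\gamma(z)$ is at most $2^\alpha$ times the mean of $\gamma$ on the ball of radius $r/4$ centered at $z-rz/(4|z|)$. Choosing one $z$ for each $k$ gives balls of bounded overlap.

\begin{lemma}\label{l:lln}
Let $\lambda>0$ and $\omega_{n,i}=(V_n-X_i)/\e$. Let $g(x,\omega,z)$ be measurable, with $|g|\le C(1+|z|+|z|^{p-q})$. Suppose that $g$ depends on $\omega$ only through $\omega\cap(B_{R_0}\cup B_{R_0}(z))$, and not at all if $\lambda=\infty$. Then almost surely
\[
\frac1{n^2}\sum_{i\ne j}\eta_\e(X_j-X_i)\,g(X_i,\omega_{n,i},z_{ij})\to\int_\Omega\rho^2\int g(x,\cdot)\,d\M_{\lambda\rho(x)}\,dx .
\]
If $\lambda<\infty$ and $G(x,\omega)$ is bounded, measurable and depends only on $x$ and $\omega\cap B_{R_0}$, then almost surely $\frac1n\sum_iG(X_i,\omega_{n,i})\to\int\E\,G(x,\cP_{\lambda\rho(x)}\cup\{0\})\,d\mu$.
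\end{lemma}

\begin{proof}
First restrict to $|z|\le R$. The expectations for the Poissonized sample converge by the Mecke formula \cite{LP}, because the law of a Poisson process on a bounded set is continuous in total variation as a function of its intensity.

Suppose $n\e^d\le\sqrt n$. Group the terms by the cube of side $\e$ containing $X_i$. The sum is then comparable to an average of at least $c\sqrt n$ variables with a bounded range of dependence. W.o.p.\ every cube has at most $n\e^d\log^2n$ points, so these variables can be truncated at $C\log^4n$, with a negligible change in the mean. Now \eqref{hoef} applies. The same proof gives the statement about $G$.

If $n\e^d>\sqrt n$, the sum is a $U$-statistic whose kernel has supremum and variance $O(\e^{-d})$. Its mean converges, and a fixed deviation has probability at most $2e^{-cn\e^d}$ \cite[Section 5]{Hoe}.

With the indicator of a ball in place of $\eta$, this argument shows that $\sum_aN_a^2\le Cn^2\e^d$ for $r=1$. By \eqref{tail} and (B), the edges with $|z|>R$ are then negligible as $R\to\infty$.
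\end{proof}

For $0<t<\infty$ and $x,y\in\cP_t$, write $g_{xy}=g(\cP_t-x,y-x)$. If $g\in L^1(\M_t)$, the Mecke formula and the spatial ergodic theorem give, almost surely as $h\to\infty$,
\begin{equation}\label{erg}
t^{-2}h^{-d}\sum_{x\ne y}\eta_{xy}\,g_{xy}\,\delta_{x/h}\to\Big(\int g\,d\M_t\Big)dx\quad\text{vaguely}.
\end{equation}
The analogous statement holds for functions of the configuration seen from one point. Fix a cube $U$. Applying \eqref{erg} to the parts of $|g|$ where $|z|$ or $\sum_y\eta_{xy}|g_{xy}|$ is large gives two consequences.

\smallskip
(E) \emph{The sum of $\eta_{xy}|g_{xy}|$ over $x\in hU$, $y\notin hU$ is $o(h^d)$. The sum over all $y$, and over $x$ in any set of at most $\delta h^d$ points of $hU$, is at most $o_\delta(1)h^d$ for large $h$.}

\subsection{Coarse graining}
Suppose that the sites of $\Lambda=\{1,\dots,m\}^d$ are labeled good or bad. A nearest-neighbor edge is good if both its ends are good, and bad otherwise. The next lemma is proved in Appendix~\ref{a:holes}.

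\begin{lemma}\label{l:holes}
Given $\delta\in(0,\frac12)$ and $k$, there is $\beta>0$ with the following property. Suppose that the labels are $k$-dependent and each site is bad with probability at most $\beta$. Then, outside an event of probability $C\exp(-m^c)$, there is a set $H$ containing the bad sites such that:
\begin{itemize}
\item[(i)] $\#(H\cap\Lambda')\le\delta\,\#\Lambda'$ for every lattice cube $\Lambda'\subset\Lambda$ of side at least $\sqrt m$;
\item[(ii)] every $v:\Lambda\to\R$ has a modification $\tilde v$, equal to $v$ off $H$, with $\min v\le\tilde v\le\max v$ and
\[
|\nabla_e\tilde v|\le|\nabla_ev|\ \text{ for all edges }e,\qquad \sum_{e\text{ bad}}|\nabla_e\tilde v|\le\delta\sum_{e\text{ good}}|\nabla_ev| .
\]
\end{itemize}
\end{lemma}

\begin{remark}\label{r:wop}
For the Poissonized sample in a fixed cube, $m$ will be of order $1/\e$. If $n\e^d\le\sqrt n$, the conclusion of the lemma holds w.o.p. If $n\e^d>\sqrt n$, our sites will be bad with probability at most $Ce^{-cn\e^d}$. Then w.o.p.\ no site is bad, and $H=\emptyset$ works.
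\end{remark}

For a cube $Q$, let $\cK(Q)$ be the largest component of the graph on $\omega\cap Q$, with ties broken lexicographically. Let $\cC$ be the union of the infinite components of $\cP_t$. For $t_c<t<\infty$, Penrose and Pisztora \cite{PP} (see also \cite[Theorem 10.9]{Pen}) proved that $\#\cK(Q)/|Q|\to t\theta(t)$ in probability as $|Q|\to\infty$. This is trivial if $r_\eta=\infty$. The density of points in finite components of size at least $k$ tends to $0$ as $k\to\infty$. Hence $\cK(Q)\subset\cC$ with probability tending to one, and
\begin{equation}\label{giant}
\#\big(\cK(Q)\,\triangle\,(\cC\cap Q)\big)/|Q|\to0\quad\text{in probability}.
\end{equation}

Let $\omega$ be a configuration in a cube $B$ divided into $m^d$ cells of side $K$, and let $s>0$ be a reference intensity. We call $G\subset\omega$ a \emph{backbone} with constant $L$ if it has at most $Ls$ points in each cell and the following holds. For every $v:\omega\to\R$ there is a function $w$, constant on cells and with values in $[\min v,\max v]$, such that
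\begin{equation}\label{back}
|Dw|(B)+\frac1s\sum_{x\in G}|v(x)-w(x)|\le\frac L{s^2}\sum_{|x-y|\le L}\eta_{xy}|v(x)-v(y)| .
\end{equation}
Taking for $v$ the indicator of a component shows that a backbone lies in a single component.

\begin{lemma}\label{l:back}
Let $\delta\in(0,\frac12)$.
\begin{itemize}
\item[(a)] For $t_c<t<\infty$ there are an integer $K$ and numbers $L,\gamma>0$ with the following property. A Poisson process on $B$ whose intensity lies between $(1-\gamma)t$ and $(1+\gamma)t$ has, outside an event of probability $C\exp(-m^c)$, a backbone with $s=t$ and $\#G\ge(1-\delta)^2\theta(t)t|B|$.
\item[(b)] Let $\eta(2\sqrt dK)>0$. Call a cell good if it has between $(1-\delta)sK^d$ and $2sK^d$ points. If the conclusion of Lemma~\ref{l:holes} holds, there is a backbone with $\#G\ge(1-\delta)^2s|B|$, and $L$ depends only on $d,K,\eta$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Call a cell $Q$ good if $\#\cK(Q)\ge(1-\delta)\theta(t)t|Q|$ and every cube $\hat Q$ of $2^d$ cells with $Q\subset\hat Q\subset B$ has three properties:
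$\cK(Q)\subset\cK(\hat Q)$; it contains at most $L_0$ points; all positive weights inside it are at least $1/L_0$.
The labels are $2$-dependent. By \eqref{giant}, $\cK(Q)$ meets $\cK(\hat Q)$ with high probability for large $K$, and it is then contained in it. So a cell is bad with probability at most $\beta$ if we take first $K$ large, then $L_0$ large, then $\gamma$ small.

Let $V(Q)$ be the value of $v$ at a point of $\cK(Q)$, or any value of $v$ if $Q$ is empty. For the cubes $\hat Q$ above, the oscillation of $v$ on $\cK(\hat Q)$ is at most $L_0\sum_{x,y\in\hat Q}\eta_{xy}|v(x)-v(y)|$. This bounds $|v-V(Q)|$ on $\cK(Q)$, and it bounds the differences of $V$ along good edges. Apply Lemma~\ref{l:holes}, and take $w=\tilde V$ and $G=\bigcup_{Q\notin H}\cK(Q)$.

(b) Let $V(Q)$ be the mean of $v$ on $Q$, and let $G$ consist of the points in cells outside $H$. All weights within a cell or between adjacent cells are at least $\eta(2\sqrt dK)$. So \eqref{back} holds with $w=\tilde V$.
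\end{proof}

We will use two model situations. In both, $U=(0,N+1)^d$ with $N$ a fixed integer, and $h\to\infty$ along factorials.
\begin{itemize}
\item[(I)] Here $t_c<t<\infty$, $s=t$, $\omega_h=\cP_t\cap hU$ and $\cC_h=\cC\cap hU$. We pass to a subsequence of $h$ along which \eqref{giant} holds almost surely for all cubes of the grid $(h/N)\Z^d$ in $hU$.
\item[(II)] Here $t=\infty$, $s=s_h$ is arbitrary, and $\cC_h=\omega_h\subset hU$ is \emph{$\gamma_h$-regular}. This means that each cube of the grid $\gamma_h\Z^d$ in $hU$ has between $(1-\gamma_h)s\gamma_h^d$ and $(1+\gamma_h)s\gamma_h^d$ points. The numbers $1/\gamma_h$ are factorials tending to infinity.
\end{itemize}
In both cases $s^{-1}h^{-d}\sum_{x\in\cC_h}\delta_{x/h}\wto\theta(t)\,dx$ on $\overline U$. Convergence in measure of functions on $\omega_h$ refers to these measures. Put
\[
T_h^R(v)=s^{-2}h^{1-d}\sum_{x,y\in\omega_h,\ |x-y|\le R}\eta_{xy}|v(x)-v(y)| .
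\]

\begin{lemma}\label{l:cpt}
The following holds almost surely in \textup{(I)} and always in \textup{(II)}. If $T_h^R(v_h)$ is bounded along a subsequence for each $R$, then after subtracting constants a further subsequence of $v_h$ converges in measure.
\end{lemma}

\begin{proof}
Normalize $v_h$ to have median zero on $\cC_h$. Fix a small $\delta$. For large $h$, Lemma~\ref{l:back} gives backbones $G_h$; in (II) there are no bad cells. In (I) we have $G_h\subset\cC$ for large $h$, since by the ergodic theorem points in large finite components have small density. So $G_h$ contains all but a fraction $3\delta$ of $\cC_h$.

By \eqref{back}, the functions $w_h(h\,\cdot)$ have bounded total variation on $U$, and the mean of $|v_h-w_h|$ on $G_h$ is $O(1/h)$. After subtracting their means, the $w_h(h\,\cdot)$ converge in $L^1(U)$ along a subsequence. Approximate the limit by a continuous function. As each cell has at most $Ls$ points of $G_h$, this function is also a good approximation in the mean on $G_h$. The subtracted means are bounded because $v_h$ has median zero. Now apply (K).
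\end{proof}

\section{Flows and the effective coefficients}\label{s:flows}

\subsection{Duality}
Let $0<t<\infty$. The involution $(\omega,z)\mapsto(\omega-z,-z)$ preserves $\M_t$ and changes the signs of $z$ and $Df$. A \emph{flow} is a function $J(\omega,z)$ that is odd under this involution and satisfies
\[
\int|J||z|\,d\M_t<\infty,\qquad \sum_y\eta_{xy}J_{xy}=0\quad\text{for all }x\in\cP_t,\text{ almost surely}.
\]
Its \emph{mean} is $j=\int Jz\,d\M_t$. A rotation of a flow is a flow with rotated mean.

\begin{lemma}\label{l:div}
If $\int|J||z|\,d\M_t<\infty$ and $\int J\,Df\,d\M_t=0$ for all $f\in\cL$, then the odd part of $J$ is a flow with the same mean.
\end{lemma}

\begin{proof}
We may assume that $J$ is odd. Let $d_2(\omega)$ be the distance from the origin to the second nearest point of $\omega$, and let $f_\delta=1\wedge(d_2/\delta-1)^+\in\cL$. For $f\in\cL$, the function $Jff_\delta$ vanishes for $|z|\le\delta$, so it is integrable. Oddness gives $0=\int J\,D(ff_\delta)\,d\M_t=-2\int Jff_\delta\,d\M_t$. By the Mecke formula,
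\[
\E\Big[(ff_\delta)(\cP_t\cup\{0\})\sum_{z\in\cP_t}\eta(z)J(\cP_t\cup\{0\},z)\Big]=0 .
\]
The algebra $\cL$ contains the functions $1\wedge\dist(y,\omega)$, which generate the $\sigma$-field. So the sum vanishes almost surely on $\{f_\delta>0\}$. Let $\delta\to0$.
\end{proof}

We use the integrands
\[
\Phi_0(z,\tau)=|\tau|,\qquad \Phi_M(z,\tau)=\min_{\tau'}\big\{|z|^{-q}|\tau'|^p+M|\tau-\tau'|\big\}\quad(M\ge1).
\]
Each such $\Phi$ is convex, even and Lipschitz in $\tau$, and $|\tau|\le C_R(1+\Phi(z,\tau))$ for $|z|\le R$. Let $\Phi^*$ be the convex conjugate in $\tau$. A \emph{calibration} for $\Phi$ is a bounded flow with $b:=\int\Phi^*(z,J)\,d\M_t<\infty$. We write $\kappa=|j|$. For $t=\infty$, we require instead that $J$ be an odd function of $z$ alone, and that $J$ and $\Phi^*(z,J)$ be bounded, compactly supported and almost everywhere continuous. Let $\|g\|=(\int|g|^p|z|^{-q}d\M_t)^{1/p}$.

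\begin{lemma}\label{l:dual}
Let $0<t<\infty$.
\begin{itemize}
\item[(a)] Each $\Phi$ has a calibration with $\kappa-b\ge\inf_f\int\Phi(z,z_1+Df)\,d\M_t$ that vanishes on finite components.
\item[(b)] There is a flow with $\int Jz_1\,d\M_t=\vartheta(t)^{1/p}$ and $\int|Jg|\,d\M_t\le\|g\|$ for all $g$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The function $\mathcal G(g)=\inf_f\int\Phi(z,g+Df)\,d\M_t$ is convex and Lipschitz on $L^1(\M_t)$. Let $J\in L^\infty$ be a subgradient at $z_1$. It annihilates every $Df$. Moreover
\[
\int\big(Jg-\Phi(z,g)\big)\,d\M_t\le\int Jz_1\,d\M_t-\mathcal G(z_1)\quad\text{for all }g .
\]
The supremum of the left side is $\int\Phi^*(z,J)\,d\M_t$. Passing to the odd part does not increase this integral, and gives a flow by Lemma~\ref{l:div}.

On a finite component, $\sum_{x,y}\eta_{xy}J_{xy}(y-x)=-2\sum_xx\sum_y\eta_{xy}J_{xy}=0$. By \eqref{erg}, components of bounded diameter contribute nothing to $j$, and hence neither do finite components. So we may set $J=0$ on them.

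(b) The distance in $\|\cdot\|$ from $z_1$ to $\{Df\}$ is $\vartheta(t)^{1/p}$. Apply the Hahn--Banach theorem and Lemma~\ref{l:div}.
\end{proof}

Bounded flows are needed because the functions in the liminf inequality jump. The next result shows that they lose nothing.

\begin{proposition}\label{p:cal}
Let $t\in(t_c,\infty]$ and $\delta>0$. Then $\sigma(t)>0$ and $\vartheta(t)>0$. The integrand $\Phi_0$ has a calibration with $\kappa\ge\sigma(t)-\delta$, and some $\Phi_M$ has a calibration with $\kappa-b\ge\vartheta(t)-\delta$. For $t<\infty$ both vanish on finite components.
\end{proposition}

\begin{proof}
For $t=\infty$, restrict $\sign z_1$ and $p|z|^{-q}|z_1|^{p-1}\sign z_1$ to a large annulus, and take $M$ large. Now let $t<\infty$, and work in situation (I).

\textbf{Step one:} \emph{sublinear growth.} Suppose that $f_k\in\cL$ and that $z_1+Df_k\to g$ in $L^1(\M_t)$ on each set $\{|z|\le R\}$. A subsequence converges almost everywhere, so $g$ sums to zero around cycles. Hence there is $\chi:\cP_t\to\R$ with $g_{xy}=(y-x)_1+\chi(y)-\chi(x)$ on all edges.

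We claim that for any such $\chi$ there are constants $c_h$ with $\chi/h-c_h\to0$ in measure along a subsequence. Let $\chi_k(x)=f_k(\cP_t-x)$. By \eqref{erg},
\[
\lim_k\limsup_hT_h^R\big((\chi-\chi_k)/h\big)=0\quad\text{for every }R.
\]
Choose $k(h)\to\infty$ and $S_h\to\infty$ so slowly that $\sup|\chi_{k(h)}|=o(h)$ and $T_h^R(S_h(\chi-\chi_{k(h)})/h)$ is bounded for every $R$. Lemma~\ref{l:cpt} proves the claim.

If $\sigma(t)$ or $\vartheta(t)$ were zero, we could take $g=0$ and $\chi(x)=-x_1$, which contradicts the claim. So both are positive.

\textbf{Step two:} \emph{no gap.} Let $\vartheta_M=\inf_f\int\Phi_M(z,z_1+Df)\,d\M_t$ and $\vartheta_*=\sup_M\vartheta_M\le\vartheta(t)$. By Lemma~\ref{l:dual}(a), it remains to show that $\vartheta_*\ge\vartheta(t)$. Choose $f_M$ and a splitting
\[
z_1+Df_M=g_M+g'_M,\qquad \|g_M\|^p+M\|g'_M\|_{L^1}\le\vartheta_*+1/M .
\]
A subsequence of $g_M$ converges weakly to some $g$ with $\|g\|^p\le\vartheta_*$. By Mazur's lemma, convex combinations of the $f_M$ satisfy the hypothesis of Step one.

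Normalize $\chi$ to vanish at the lexicographically first point of each finite component. Off $\cC$ it is then stationary and finite, so $|\chi|=o(h)$ at all but $o(h^d)$ points of $hU\setminus\cC$. Let $\phi_h(x)$ be the truncation of $\chi_h(x):=\chi(x)-hc_h\one_\cC(x)$ at the levels $\pm\dist(x,\R^d\setminus hU)$. Along the subsequence, $\phi_h=\chi_h$ at all but $o(h^d)$ points of $hU$. Also $\phi_h=0$ outside $hU$, and on edges
\[
|\phi_h(y)-\phi_h(x)|\le|g_{xy}|+|y-x| .
\]
Let $J$ be the flow of Lemma~\ref{l:dual}(b), so that $|J|(|g|+|z|)\in L^1(\M_t)$. As $\phi_h$ has finite support, $\sum_{x,y}\eta_{xy}J_{xy}(\phi_h(y)-\phi_h(x))=0$. Divide by $h^d$ and use \eqref{erg} and (E). This gives $\int J(g-z_1)\,d\M_t=0$. Therefore $\vartheta(t)^{1/p}=\int Jg\,d\M_t\le\|g\|\le\vartheta_*^{1/p}$.
\end{proof}

\subsection{Properties of the coefficients}\label{s:props}
The following lemma is proved in Appendix~\ref{a:crit}. It does not require knowing whether $\theta(t_c)=0$.

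\begin{lemma}\label{l:crit}
If $r_\eta<\infty$ and there is a flow with nonzero mean at intensity $t$, then $t>t_c$.
\end{lemma}

We now prove Theorem~\ref{t:coef}, except for lower semicontinuity, which is deferred to Section~\ref{s:limsup}.

For fixed $f$ the integrals in \eqref{cell} are continuous in $t$, and $f=0$ gives the values at $\infty$. So $\vartheta$ and $\sigma$ are upper semicontinuous on $[0,\infty]$. If $t'<t$, put $f'(\omega)=\E f(\omega\cup\cP_{t-t'})$. By stationarity, $Df'(\omega,z)=\E\,Df(\omega\cup\cP_{t-t'},z)$. Jensen's inequality now gives monotonicity.

The coefficients vanish on $(0,t_c]$ by Lemmas~\ref{l:dual} and~\ref{l:crit}, and they are positive on $(t_c,\infty]$ by Proposition~\ref{p:cal}. For $t=0$, let $\psi:\R^d\to[0,1]$ be an even smooth cutoff. Let $f(\omega)$ be the mean of the maximum and the minimum of $y_1\psi(y)$ over $y\in\omega\cup\{0\}$. Then $f\in\cL$, and $z_1+Df=z_1(1-\psi(z))$ when $\omega=\{0,z\}$. Letting $\psi\uparrow1$ gives $\vartheta(0)=\sigma(0)=0$.

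Finally, suppose that $f=0$ is optimal in \eqref{cell} for some $0<t<\infty$. By the Euler--Lagrange equation and Lemma~\ref{l:div}, either $J=\sign z_1$ or $J=|z|^{-q}|z_1|^{p-1}\sign z_1$ is a flow. But $\sum_{z\in\cP_t}\eta(z)J(z)$ is a difference of two independent nonconstant random variables, so it is not almost surely zero. This proves the strict inequalities.

\section{Proof of the $\Gamma$-convergence (Theorem \ref{t:gamma})}\label{s:gamma}

\subsection{An auxiliary inequality on blocks}
Fix $t\in(t_c,\infty]$, an integrand $\Phi$, a calibration $J$ from Proposition~\ref{p:cal} with $\kappa>0$, and a small $\delta>0$. Let $N$ be a large integer depending only on $d$ and $\delta$, and let $U=(0,N+1)^d$.

Divide space into cells of side $h/N$. For a function $u$ on a configuration and a cell $Q$, take the lower median of $u$ on $\cK(Q)$, or $0$ if $Q$ is empty. For $a\in\Z^d$, let $\bar u(a)$ be the mean of these medians over the $N^{2d}$ cells in $h(a+[0,N)^d)$. Put $\partial\bar u(a)=(\bar u(a+e_i)-\bar u(a))_{i=1}^d$.

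A configuration in $hU$ is \emph{good} at intensity $s$ if $\#\cK(Q)\ge\frac12\theta(t)s|Q|$ for every cell, and every function $u$ satisfies
\begin{equation}\label{block}
(1-\delta)\kappa N^d\,\frac{|\partial\bar u(0)|}h\le s^{-2}h^{-d}\sum_{x\ne y}\eta_{xy}\Phi\big(y-x,u(y)-u(x)\big)+(b+\delta)|U| .
\end{equation}
This event depends only on the points in $hU$, although $J$ need not be local.

\begin{lemma}\label{l:block}
For each $\beta>0$ there are $h$ and $\gamma\in(0,\delta)$ with the following property. Consider a Poisson process on $hU$ with intensity between $(1-\gamma)s$ and $(1+\gamma)s$. If $s=t<\infty$, it fails to be good with probability at most $\beta$. If $t=\infty$, it fails with probability at most $Ce^{-cs}$, for every $s$.
\end{lemma}

\begin{proof}
We show that $\omega_h$ is good for all large $h$, almost surely in (I) and always in (II). The lemma then follows from continuity in total variation in the first case, and from Chernoff's bound in the second.

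Fix a countable set of rotations $J'$ of $J$ whose means $j'$ are dense in the sphere of radius $\kappa$. In (II), we choose $\gamma_h$ so small that the Riemann sums
\[
\frac1s\sum_y\eta_{xy}J'(y-x),\qquad\frac1s\sum_y\eta_{xy}J'(y-x)\,(y-x),\qquad\frac1s\sum_y\eta_{xy}\Phi^*(y-x,J'(y-x))
\]
are within $h^{-2}$ of $0$, $j'$ and $b$. We require this for the first $h$ rotations, and for all $x$ farther than a fixed constant from $\partial(hU)$.

The condition on $\#\cK(Q)$ is clear. Suppose that $u_h$ violates \eqref{block} for infinitely many $h$. Let $S_h\ge\delta$ be the right side of \eqref{block}, and put $v_h=u_h/(hS_h)$. Then
\begin{equation}\label{viol}
(1-\delta)\kappa N^d|\partial\bar v_h(0)|>1 .
\end{equation}
Since $|\tau|\le C_R(1+\Phi)$, each $T_h^R(v_h)$ is bounded. By Lemma~\ref{l:cpt}, after subtracting constants and passing to a subsequence, $v_h\to v$ in measure. We may also assume that the measures
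\[
S_h^{-1}\Big(s^{-2}h^{-d}\sum_{x\ne y}\eta_{xy}\Phi\big(y-x,u_h(y)-u_h(x)\big)\delta_{x/h}+b\,dx\Big)
\]
converge weakly on $\overline U$ to a measure $\nu$. Its mass is at most $1$.

\textbf{Step one:} \emph{$\kappa|Dv|(U)\le1$.} Let $w_h$ and $w$ be the truncations of $v_h$ and $v$ at a fixed level. Let $0\le\psi\in C_c^\infty(U)$, write $\psi_x=\psi(x/h)$, and set
\[
A_h=s^{-2}h^{1-d}\sum_{x,y\in\omega_h}\psi_x\eta_{xy}J'_{xy}\big(w_h(y)-w_h(x)\big).
\]
Young's inequality $|J'\tau|\le\Phi(z,\tau)+\Phi^*(z,J')$ gives $\limsup A_h\le\int\psi\,d\nu$. By oddness,
\[
A_h=-s^{-2}h^{1-d}\sum_xw_h(x)\sum_y\eta_{xy}J'_{xy}\big[(\psi_y-\psi_x)+2\psi_x\big].
\]
In (I) we may let $y$ range over all of $\cP_t$. This costs $o(1)$ by (E), since $h\psi_x\le C|y-x|$ when $y\notin hU$. The term $2\psi_x$ then contributes zero. In (II) it contributes $O(1/h)$. Next,
\[
h(\psi_y-\psi_x)=\nabla\psi(x/h)\cdot(y-x)+O\big(|y-x|\,(1\wedge|y-x|/h)\big),
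\]
and the error term contributes $o(1)$. Only points of $\cC_h$ contribute to the main term. There we replace $w_h$ by a bounded continuous approximation of $w$, controlling the error by (E) in case (I). Then \eqref{erg}, or the Riemann sums, give $A_h\to-\int w\,j'\cdot\nabla\psi\,dx$.

Thus $j'\cdot Dw\le\nu$ in distributions, for a dense set of $j'$. Hence $w\in BV(U)$ and $\kappa|Dw|(U)\le1$. Letting the truncation level grow gives the same bound for $v$.

\textbf{Step two:} \emph{contradiction.} For each cell $hQ$, the law of $v_h$ on $\cK(hQ)$ converges to the law of $v$ on $Q$; in (I) this uses \eqref{giant}. So the medians are bounded, and their limit points are medians of $v$ on $Q$. By the Poincar\'e inequality, such a median is within $CN^{d-1}|Dv|(Q)$ of the mean of $v$ on $Q$.

Let $m(a)$ be the mean of $v$ on $a+(0,N)^d$. Then $N^d(m(e_i)-m(0))=\int_U\psi_i\,dD_iv$ for some $0\le\psi_i\le1$. Minkowski's inequality gives $N^d|\partial m(0)|\le|Dv|(U)$. Summing the errors over the cells, we get
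\[
\limsup_hN^d|\partial\bar v_h(0)|\le(1+C_d/N)\,|Dv|(U)\le(1+C_d/N)/\kappa .
\]
This contradicts \eqref{viol} when $N$ is large.
\end{proof}

\subsection{The liminf inequality}
Let $u_n\to u$ in $TL^1$ along a subsequence on which $F_n(u_n)$ is bounded. We may assume that the energy measures converge:
\[
\nu_n:=\frac1{n^2}\sum_{i\ne j}\eta_\e(X_j-X_i)e_{ij}(u_n)\,\delta_{X_i}\wto\nu .
\]

\begin{proposition}\label{p:liminf}
Let $t\in(t_c,\infty]$ and $\delta_0>0$. There are a neighborhood $I$ of $t$ in $(0,\infty]$ and $\gamma_0>0$, independent of $\Omega$, $\rho$ and $\lambda$, with the following property. Suppose that $\lambda\rho_0\in I$ and that $|\rho/\rho_0-1|<\gamma_0$ on an open set $O\subset\Omega$. Then almost surely, for every sequence as above, $u\in GSBV(O)$ and on $O$
\[
\nu\ge\rho_0^2\Big[\zeta'(0)\big(\vartheta(t)-\delta_0\big)|\nabla u|^p\,dx+\Theta\big(\sigma(t)-\delta_0\big)\HH\llcorner S_u\Big].
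\]
\end{proposition}

\begin{proof}
\textbf{Step one:} \emph{a convex inequality.} Fix $\Phi$, $J$, $\delta$ and $N$ as above, with $(N/(N+1))^d\ge1-\delta$. We claim that there are $I$, $\gamma_0$ and $R$ for which, almost surely,
\begin{equation}\label{convex}
(1-C_d\delta)\kappa\,|Dv|(Q)\le\liminf_n\frac1{\rho_0^2n^2}\sum_{\substack{X_i,X_j\in Q\\0<|z_{ij}|\le R}}\eta_\e(X_j-X_i)\Phi(z_{ij},\nabla_{ij}v_n)+(b+\delta)|Q|
\end{equation}
for all open cubes $Q\Subset O$ with rational vertices, and all uniformly bounded $v_n\to v$ in $TL^1$, along any subsequence.

Take $\beta$ from Lemma~\ref{l:holes} with $k=N+1$, and $h,\gamma$ from Lemma~\ref{l:block}. Let $R$ be the diameter of $hU$ and let $\ell=h\e$. Put $s=t$ if $t<\infty$, and $s=n\e^d\rho_0$ if $t=\infty$. Choose $I$ and $\gamma_0$ so that Lemma~\ref{l:block} gives failure probability at most $\beta$ for the intensity $n\e^d\rho$ on $O$, for large $n$. We also arrange that $|n\e^d\rho_0/s-1|\le\delta$.

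Let $\Lambda_n$ be a largest lattice cube of sites $a$ with $\ell(a+U)\subset Q$. Call $a$ good if $V_n/\e$ is good in $h(a+U)$. By Remark~\ref{r:wop}, almost surely the conclusion of Lemma~\ref{l:holes} holds for large $n$, with a set $H_n$.

Apply \eqref{block} to $v_n/\e$ at every good site, multiply by $\ell^d$, and sum. Each pair of points lies in at most $(N+1)^d$ blocks. So the lower limit of
\[
(1-C_d\delta)\kappa\,\ell^{d-1}\sum_{a\text{ good}}|\partial\bar v_n(a)|
\]
is at most the right side of \eqref{convex}, which we may assume to be finite.

Let $\tilde v_n$ be the modification of $\bar v_n$ from Lemma~\ref{l:holes}. All edges at a bad site are bad, so by (ii)
\[
\sum_a|\partial\tilde v_n(a)|\le(1+\sqrt d\,\delta)\sum_{a\text{ good}}|\partial\bar v_n(a)| .
\]
On the left we sum over the sites whose forward neighbors lie in $\Lambda_n$. Regard $\tilde v_n$ as constant on the cubes $\ell(a+[0,1)^d)$. Along a subsequence realizing the lower limit, it converges in $L^1_{\rm loc}(Q)$ to some $\tilde v$. The difference quotients converge in distributions, so $|D\tilde v|(Q)\le\liminf\ell^{d-1}\sum_a|\partial\tilde v_n(a)|$.

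It remains to show that $\tilde v=v$. A median differs from any constant by at most twice the mean deviation from that constant. At a good site, every set $\cK$ used has at least $cn\e^d$ points. Hence, for continuous $\phi$,
\[
\ell^d\sum_{a\text{ good}}|\bar v_n(a)-\phi(\ell a)|\le C\int|v_n-\phi|\,d\mu_n+o(1).
\]
By \eqref{tl}, $\tilde v_n-v$ tends to $0$ in $L^1$ outside the cubes indexed by $H_n$. By (i), every weak limit of the indicator of these cubes is at most $\delta<1$. So $\tilde v=v$, which proves \eqref{convex}.

\textbf{Step two:} \emph{the surface term.} For $\tau_0>0$ put $\Theta'=\zeta(\tau_0)$ and $\alpha=\Theta'/\tau_0$. Then $\zeta(\tau)\ge\min(\alpha\tau,\Theta')$. Let $v_n$ and $v$ be the truncations of $u_n$ and $u$ to an interval $[c,c+r]$. Since $|\nabla_{ij}v_n|\le r/\e$,
\begin{equation}\label{trunc}
e_{ij}(u_n)\ge\min\big\{\alpha|z_{ij}|^{-q}|\nabla_{ij}v_n|^p,\ \Theta'r^{-1}|\nabla_{ij}v_n|\big\}.
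\end{equation}
For $|z_{ij}|\le R$ this gives $\Theta'r^{-1}|\nabla_{ij}v_n|\le e_{ij}(u_n)+C_r$. Use \eqref{convex} with $\Phi_0$, and use Lemma~\ref{l:lln} for the constant term. With $\kappa'=(1-C_d\delta)\kappa$ we get an inequality on rational cubes, and hence between measures on $O$:
\[
\rho_0^2\kappa'\Theta'r^{-1}|Dv|\le\nu+C_r\,dx .
\]
So all truncations of $u$ lie in $BV_{\rm loc}(O)$, and the singular part satisfies $\rho_0^2\kappa'\Theta'|D^sv|\le r\nu$.

Let $w$ be a fixed truncation of $u$, and divide its range into intervals of length $r$. By the chain rule \cite[Proposition 3.92, Theorem 3.99]{AFP}, the Cantor parts of the corresponding functions $v$ are restrictions of $D^cw$ to disjoint sets, and they add up to $D^cw$. Thus $\rho_0^2\kappa'\Theta'|D^cw|\le r\nu$. Letting $r\to0$ shows that $u\in GSBV(O)$.

On $\{u^-\le c,\ u^+\ge c+r\}$ we have $|D^sv|=r\HH$. These sets, for rational $c$ and $r$, cover $S_u$. Hence $\nu\ge\rho_0^2\kappa'\Theta'\HH\llcorner S_u$. Let $\tau_0\to\infty$, so that $\Theta'\to\Theta$.

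\textbf{Step three:} \emph{the bulk term.} Now take $\Phi=\Phi_M$ with its own calibration, and let $\xi>0$. If $r\le\Theta'/(\alpha M\xi^{p-1})$, then \eqref{trunc} gives $e_{ij}(u_n)\ge\alpha\xi^p\Phi_M(z_{ij},\nabla_{ij}v_n/\xi)$. Apply \eqref{convex} to $v_n/\xi$ and take absolutely continuous parts:
\[
\frac{d\nu}{dx}\ge\alpha\rho_0^2\big(\kappa'\xi^{p-1}|\nabla u|-(b+\delta)\xi^p\big)\quad\text{a.e.\ on }\{c<u<c+r\}.
\]
Varying $c$ gives this almost everywhere on $O$. Let rational $\xi$ approach $|\nabla u(x)|$, and let $\tau_0\to0$, so that $\alpha\to\zeta'(0)$. We obtain $d\nu/dx\ge\zeta'(0)\rho_0^2(\kappa'-b-\delta)|\nabla u|^p$.

The two lower bounds are mutually singular, so they add. We conclude by taking the two calibrations from Proposition~\ref{p:cal}, and then $\delta$ small.
\end{proof}

Given $x_0\in\Omega_\lambda$, apply the proposition with $\rho_0=\rho(x_0)$ and $t=\lambda\rho_0$. By upper semicontinuity, on a small neighborhood $O$ of $x_0$ we have $\rho_0^2\sigma(t)\ge\rho^2\sigma(\lambda\rho)-\delta_0$, and likewise for $\vartheta$. Cover $\Omega_\lambda$ by countably many such sets, and let $\delta_0\to0$ along a sequence. This gives $u\in GSBV(\Omega_\lambda)$ and $MS_\lambda(u)\le\nu(\Omega_\lambda)$, which proves the liminf inequality.

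\subsection{The limsup inequality}\label{s:limsup}
Write $F''$ for the $\Gamma$-upper limit of $F_n$. Fix a ball $B\Supset\Omega$. Call $u$ \emph{piecewise smooth} if $u\in W^{2,\infty}(B\setminus S)$, where $S$ is a finite union of closed $(d-1)$-simplices. Let $\mathbf n$ denote a unit normal to $S$.

\begin{proposition}\label{p:limsup}
If $\lambda>0$ and $u$ is piecewise smooth, then almost surely
\[
F''(u)\le\zeta'(0)\int_\Omega\vartheta(\lambda\rho)|\nabla u|^p\rho^2dx+\Theta\int_{S\cap\overline\Omega}\sigma(\lambda\rho)\rho^2\,d\HH .
\]
\end{proposition}

\begin{proof}
\textbf{Step one:} \emph{moving the points.} Take finitely many $f_l\in\cL$, unit vectors $\xi_l$, and smooth functions $\varphi_l:\overline\Omega\to[0,1]$. Take none if $\lambda=\infty$. Set
\[
\Xi_i=X_i+\e\sum_l\varphi_l(X_i)f_l(\omega_{n,i})\xi_l,\qquad Z(x,\omega,z)=z+\sum_l\varphi_l(x)Df_l(\omega,z)\,\xi_l .
\]
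Then $|Z|\le C|z|$ and
\[
Z_{ij}:=(\Xi_j-\Xi_i)/\e=Z(X_i,\omega_{n,i},z_{ij})+O(\e|z_{ij}|).
\]
Let $k_r$ be a standard mollifier supported in $B_r$, with $r$ small. Let $y$ have density $k_r$, and put $u_n^y(X_i)=u(\Xi_i+y)$. Away from the $2r$-neighborhood of $S$, this differs from $u(X_i)$ by $O(r)$ for large $n$. So $\limsup_n\sup_y\int|u_n^y-u|\,d\mu_n\le Cr$. Define
\[
A_r(x,Z)=\int k_r(x'-x)|\nabla u(x')\cdot Z|^p\,dx',\qquad A'_r(x,Z)=\int_Sk_r(x'-x)|\mathbf n(x')\cdot Z|\,d\HH(x').
\]
Let $\Xi^\tau=\Xi_i+\tau\e Z_{ij}$ for $0\le\tau\le1$. By the area formula, the segment $\Xi^\tau+y$ meets $S$ with probability at most $\e\int_0^1A'_r(\Xi^\tau,Z_{ij})\,d\tau$. If it does, we use $\zeta\le\Theta$. If it does not, we use $\zeta(a)\le\zeta'(0)a$ and Jensen's inequality along the segment. This gives
\[
\E_y\,e_{ij}(u_n^y)\le\int_0^1\big[\zeta'(0)|z_{ij}|^{-q}A_r+\Theta A'_r\big](\Xi^\tau,Z_{ij})\,d\tau .
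\]
Replacing the arguments by $X_i$ and $Z(X_i,\omega_{n,i},z_{ij})$ causes an error of at most
$C(|z_{ij}|+|z_{ij}|^{p-q})\min\{1,\e(1+|z_{ij}|)\}$.
By Lemma~\ref{l:lln}, these errors are negligible, and there are shifts $y_n$ with
\[
\limsup_nF_n(u_n^{y_n})\le I_r:=\int_\Omega\rho^2\int\big[\zeta'(0)|z|^{-q}A_r(x,Z)+\Theta A'_r(x,Z)\big]\,d\M_{\lambda\rho(x)}\,dx .
\]
By a diagonal argument, $F''(u)\le\liminf_{r\to0}\inf I_r$, where the infimum is over the choices made above. For $\lambda=\infty$ we have $Z=z$, and this proves the proposition.

\textbf{Step two:} \emph{choosing the displacement when $\lambda<\infty$.} Let $\bar\vartheta>\vartheta$ and $\bar\sigma>\sigma$ be continuous on the compact range of $\lambda\rho$. By rotation invariance and compactness, there are finitely many pairs $(f_l,\xi_l)$ with the following property. For every $t$ in this range and every unit vector $\xi$, there are $l$ and $l'$ such that
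\[
\int|\xi\cdot(z+Df_l\,\xi_l)|^p|z|^{-q}\,d\M_t<\bar\vartheta(t),\qquad\int|\xi\cdot(z+Df_{l'}\,\xi_{l'})|\,d\M_t<\bar\sigma(t).
\]
By dominated convergence, in computing $\inf I_r$ we may let the $\varphi_l$ be the indicators of a Borel partition. That is, we may choose one pair at each point $x$.

If $\dist(x,S)>r$, choose the pair $l$ for $t=\lambda\rho(x)$ and the direction of $\nabla u(x)$. There $A'_r=0$ and $A_r\le|\nabla u(x)\cdot Z|^p+Cr|Z|^p$.

Otherwise choose the pair $l'$ for the normal of a simplex within distance $r$ of $x$. This region has volume $O(r)$, so its bulk term is $O(r)$. The points within distance $r$ of two nonparallel simplices have volume $O(r^2)$. Since $A'_r\le C|Z|/r$, they also contribute $O(r)$. Altogether,
\[
\inf I_r\le\zeta'(0)\int_\Omega\bar\vartheta(\lambda\rho)|\nabla u|^p\rho^2dx+\Theta\int_S\int_\Omega k_r(x'-x)\,\bar\sigma(\lambda\rho(x))\rho(x)^2\,dx\,d\HH(x')+Cr .
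\]
Let $r\to0$. Then let $\bar\vartheta\downarrow\vartheta$ and $\bar\sigma\downarrow\sigma$, which is possible by upper semicontinuity.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{t:coef}]
Let $t\in(t_c,\infty]$, and let $I$ be as in Proposition~\ref{p:liminf}. Take $\rho=1$ on the unit cube and $\lambda=t'\in I$. Compare Propositions~\ref{p:liminf} and~\ref{p:limsup} for $u=x_1$ and for $u=\one_{\{x_1>1/2\}}$. This gives $\vartheta(t')\ge\vartheta(t)-\delta_0$ and $\sigma(t')\ge\sigma(t)-\delta_0$. So the coefficients are lower semicontinuous at $t$. On $[0,t_c]$ this is trivial, because they vanish there.
\end{proof}

\begin{proof}[Proof of the limsup inequality]
\textbf{Step one:} \emph{$\lambda>0$ and $u\in SBV^p(\Omega)$ bounded.} By local reflections, extend $u$ to a bounded function in $SBV^p(B)$ with $\HH(S_u\cap\partial\Omega)=0$. The theorem of Cortesani and Toader \cite[Theorem 3.1]{CT} provides piecewise smooth $u_k\to u$ in $L^1$, with $\nabla u_k\to\nabla u$ in $L^p$. Their polyhedral sets $S_k$ satisfy
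\[
\limsup_k\int_{S_k\cap\overline\Omega}g\,d\HH\le\int_{S_u\cap\overline\Omega}g\,d\HH\quad\text{for every continuous }g\ge0 .
\]
Proposition~\ref{p:limsup} and lower semicontinuity of $F''$ give $F''(u)\le MS_\lambda(u)$.

\textbf{Step two:} \emph{$\lambda>0$ and $MS_\lambda(u)<\infty$.} By truncation we may assume that $u$ is bounded. If $\lambda=\infty$, Step one applies. Otherwise let $\Sigma=\partial\Omega_\lambda\cap\{\lambda\rho=t_c\}$. This compact set contains $\Omega\cap\partial\Omega_\lambda$, and $\HH(\Sigma)<\infty$ by \eqref{bdry}. Cover it by finitely many open balls centered on $\Sigma$, with radii $r_i<\delta$ and $\sum r_i^{d-1}\le C$. Let $W$ be their union.

Let $u_\delta$ equal $u$ on $\Omega_\lambda\setminus\overline W$ and $0$ on $\overline W$. On the rest of $\Omega$, let it be a smooth $L^1$ approximation of $u$ with the same bound. By Theorem~\ref{t:coef}, the coefficients are bounded below on $\Omega_\lambda$ outside any neighborhood of $\Sigma$. Hence $u_\delta\in SBV^p(\Omega)$, and
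\[
MS_\lambda(u_\delta)\le MS_\lambda(u)+C\sup_{\overline W\cap\overline\Omega}\sigma(\lambda\rho).
\]
As $\delta\to0$, the supremum tends to $\sigma(t_c)=0$ and $u_\delta\to u$ in $L^1$. Apply Step one to $u_\delta$.

\textbf{Step three:} \emph{$\lambda=0$.} It suffices to show that $F''(u)=0$ for Lipschitz $u$. Tile space by cubes of side $\e r=cn^{-1/d}$, so that $r\to\infty$. Group the occupied cubes into clusters, where cubes that touch are neighbors. Let $W_a$ be the size of the cluster of the cube $a$, with $W_a=1$ if that cube is empty.

For small $c$, counting connected sets shows that $W_a$ has an exponential tail for the Poissonized sample. So w.o.p.\ all $N_a$ and $W_a$ are at most $\log^2n$. Their truncations at this level are $C\log^2n$-dependent, and \eqref{hoef} gives $\sum_a(N_aW_a)^2\le Cn$ w.o.p.

Choose one sample point in each cluster, and let $\Xi_i$ be the point chosen in the cluster of $X_i$. Then $\max_i|\Xi_i-X_i|\to0$. If $|z_{ij}|\le r$, then $\Xi_i=\Xi_j$. Otherwise $|\Xi_i-\Xi_j|\le C\e|z_{ij}|(W_{a(i)}+W_{a(j)})$. Put $u_n^y(X_i)=\delta\lfloor u(\Xi_i)/\delta+y\rfloor$, with $y$ uniform on $[0,1]$. The values at $X_i$ and $X_j$ differ with probability at most $C|\Xi_i-\Xi_j|/\delta$. By \eqref{tail},
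\[
\E_yF_n(u_n^y)\le\frac{C}{\delta\,n(\e r)^d}\int_{|z|>r/2}|z|\eta\,dz\to0 .
\]
Since $|u_n^y-u|\le\delta+o(1)$ on $V_n$, letting $\delta\to0$ completes the proof.
\end{proof}

\section{Proof of the compactness result (Theorem \ref{t:compact})}\label{s:compact}

If $\lambda=\infty$ or $r_\eta=\infty$, then $\theta(\lambda\rho)=1$. Otherwise let $\theta_k(t)$ be the probability that the component of the origin has at least $k$ points. This is a local event, and $\theta_k\downarrow\theta$. So $\theta$ is upper semicontinuous, and by Lemma~\ref{l:lln} every weak limit of $\one_{\cC_n}\mu_n$ is at most $\theta(\lambda\rho)\mu$.

Fix $\delta$. By Vitali's theorem, there are finitely many disjoint cubes that cover $\Omega$ up to measure $\delta$ and are as small as we wish relative to their centers. On such a cube, let $\rho_0$ be the value of $\rho$ at the center and let $t=\lambda\rho_0$. We require that $\theta(\lambda\rho)\rho\le\theta(t)\rho_0+\delta$ on the cube. We also require that Lemma~\ref{l:back} applies to the rescaled Poissonized sample, on a largest subcube tiled by cells. For $\lambda=\infty$ we use part (b) with $s=n\e^d\rho_0$, together with Remark~\ref{r:wop}.

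Almost surely the backbones exist for large $n$. Each lies in one component and has at least $cn$ points. Their union $G_n$ therefore satisfies
\[
G_n\subset\cC_n,\qquad\liminf_n\mu_n(G_n)\ge\int\theta(\lambda\rho)\,d\mu-C\delta .
\]
It follows that $\one_{\cC_n}\mu_n\wto\theta(\lambda\rho)\mu$, and that $\limsup\mu_n(\cC_n\setminus G_n)\le C\delta$.

For uniformly bounded $u_n$, inequality \eqref{trunc} gives $|\nabla_{ij}u_n|\le C(1+e_{ij}(u_n))$ when $|z_{ij}|\le L$. Rescaling \eqref{back} then yields functions $w_n$ that are bounded in $BV$ on each subcube, with $\int_{G_n}|u_n-w_n|\,d\mu_n\le C\e$. As in Lemma~\ref{l:cpt}, criterion (K) applies. A subsequence of $u_n$ converges in measure, with respect to $\one_{\cC_n}\mu_n$, to a bounded function $u$.

If $\theta(\lambda\rho)=1$, this is convergence in $TL^1$. Otherwise the components outside $\cC_n$ have diameter at most $r_\eta\e\log n\to0$. Choose uniformly bounded continuous $\phi_k\to u$ in $L^1$. On each such component, replace $u_n$ by the value of $\phi_{k(n)}$ at one of its points. If $k(n)\to\infty$ slowly enough, \eqref{tl} holds. \qed

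\section{Proofs of the corollaries and the example}\label{s:cor}

\begin{proof}[Proof of Corollary~\ref{c:iff}]
The first assertion is Theorem~\ref{t:gamma} with $\lambda=\infty$. For the second, take a subsequence on which $n\e_n^d\to\lambda<\infty$, and let $u(x)=x_1$. Almost surely, along this subsequence there are $u_n\to u$ with $\limsup F_n(u_n)\le MS_\lambda(u)$. By Theorem~\ref{t:coef}, $MS_\lambda(u)<MS_\infty(u)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:min}]
By truncation the minimizers are uniformly bounded. Comparison with $0$ bounds their energy, so Theorem~\ref{t:compact} applies. Along any uniformly bounded sequence $u_n\to u$, the fidelity term tends to $\int|u-f|^2d\mu+\E Y_1^2$. This follows from \eqref{tl} and the law of large numbers for a countable dense set of continuous functions. Truncation reduces both the limit problem and the recovery sequences to bounded functions. Now apply Theorem~\ref{t:gamma}.
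\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:example}]
We use Whitney's construction of a function that is not constant on a curve of critical points \cite{Wh}. Let $\Sigma\subset\Omega=(0,1)^2$ be a von Koch snowflake with interior $A$. It has a parametrization by the circle with $|\gamma(a)-\gamma(a')|^D\ge c|a-a'|$, where $D=\log4/\log3>1$. Whitney's extension theorem gives $\Psi=(g,\psi)\in C_c^1(\Omega;\R^2)$ with $\Psi\circ\gamma=\mathrm{id}$ and $\nabla\Psi=0$ on $\Sigma$. By the degree formula, $|\int_A\det\nabla\Psi|=\pi$.

By Theorem~\ref{t:coef}, we can choose a continuous function $t(x)\ge t_c$, with equality exactly on $\Sigma$, such that $\vartheta(t(x))$ and $\sigma(t(x))$ are at least $c|\nabla g(x)|$. Put $\lambda=\int_\Omega t\,dx$ and $\rho=t/\lambda$. Then $\Omega_\lambda=\Omega\setminus\Sigma$ and $MS_\lambda(\one_A)=0$.

Let $\lambda'>\lambda$ and $0\le w\le1$, with $E=MS_{\lambda'}(w)<\infty$. Integration by parts and H\"older's inequality give
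\[
\Big|\int w\det\nabla\Psi\,dx\Big|\le\|\psi\|_\infty\int|\nabla g|\,d|Dw|\le C(E^{1/p}+E),
\]
with $C$ independent of $\lambda'$. Since $\theta(\lambda\rho)>0$ almost everywhere, there are $r,c_0>0$, independent of $\lambda'$, such that $MS_{\lambda'}(w)\ge2c_0$ whenever $\int|w-\one_A|\,\theta(\lambda\rho)\,d\mu\le r$.

Consider the event that $F_n(v)\ge c_0$ for all $0\le v\le1$ with $\int|v-\one_A|\,d\mu_n\le r$. If $n\e_n^2=\lambda'$, this event occurs for all large $n$, almost surely. Indeed, otherwise Theorem~\ref{t:compact} and the liminf inequality would produce a function $w$ violating the previous bound, because $\theta(\lambda'\rho)\ge\theta(\lambda\rho)$.

Now let $n\e_n^2$ decrease to $\lambda$ so slowly that the probability of the event tends to $1$. Almost surely it occurs infinitely often, so $\one_A$ has no recovery sequence.
\end{proof}

\appendix

\section{Proof of Lemma \ref{l:holes}}\label{a:holes}

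Call a nonempty $A\subset\Lambda$ \emph{simple} if $A$ and $\Lambda\setminus A$ are connected and $\#A\le m^d/2$. Let $\partial A$ be its edge boundary in $\Lambda$, and let $\ell=\#\partial A$. The relative isoperimetric inequality gives $\#A\le C\ell^2$. Unit squares generate the cycle space of $\Lambda$, so $\partial A$ is connected if edges of a common square are regarded as adjacent \cite{Tim}. Hence a given site lies in at most $C^\ell$ simple sets with $\#\partial A=\ell$.

Call a simple set \emph{cheap} if the number of bad edges in $\partial A$ exceeds $\delta$ times the number of good ones. In that case the endpoints of $\partial A$ include at least $c\ell$ bad sites at mutual distance greater than $k$, where $c=c(d,k,\delta)$. This has probability at most $4^\ell\beta^{c\ell}$. For small $\beta$, a given site therefore lies in a cheap set with $\#\partial A=\ell$ with probability at most $\frac\delta2e^{-\ell}$.

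Let $H$ be the union of the cheap sets. It contains every bad site, since such a site is itself a cheap set. Outside an event of probability $Cm^d\exp(-m^{1/10})$, every cheap set has $\ell\le m^{1/10}$. The indicators of the union of these smaller cheap sets are $Cm^{1/5}$-dependent and have mean at most $\delta/2$. Now \eqref{hoef} and a union bound over $\Lambda'$ prove (i).

For (ii), consider first the indicator of a set $E$. If $E'$ is a component of $E$, then $\one_{E'}=1-\sum\one_{E''}$, where $E''$ ranges over the components of $\Lambda\setminus E'$. Each $E''$, or else its complement, is simple. The boundaries $\partial E''$, over all $E'$, partition $\partial E$. Applying this to the level sets of $v$ gives a decomposition
\[
v=c+\sum_i\alpha_i\one_{A_i},\qquad|\nabla_ev|=\sum_i|\alpha_i|\,\one_{\{e\in\partial A_i\}},
\]
with every $A_i$ simple. Delete the terms for which $A_i$ is cheap. This changes $v$ only on $H$ and increases no $|\nabla_ev|$. Each remaining boundary has at most $\delta$ times as many bad edges as good ones, which gives the bound on the bad edges. Finally, truncate to $[\min v,\max v]$. \qed

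\section{Proof of Lemma \ref{l:crit}}\label{a:crit}

By scaling, assume $r_\eta=1$. Almost surely two points are then joined exactly when their distance is less than $1$.

\textbf{Step one:} \emph{paths with an asymptotic direction.} Let $Q_a=\ell(a+[0,1)^d)$ with $\sqrt d\,\ell<1$, so that the points of each cube are mutually adjacent. For $a\ne a'$ put $I_{aa'}=\sum_{x\in Q_a,\,y\in Q_{a'}}\eta_{xy}J_{xy}$. This array is stationary and antisymmetric, has bounded range, and satisfies $\sum_{a'}I_{aa'}=0$. The Mecke formula gives
\[
\E\sum_a|I_{0a}|\le C\int|J||z|\,d\M_t<\infty,\qquad\E\sum_aI_{0a}\,a=t^2\ell^{d-1}j\ne0 .
\]
Let $\pi_a=\sum_{a'}I^+_{aa'}=\sum_{a'}I^+_{a'a}$. Consider the walk that starts at $0$ and jumps from $a$ to $a'$ with probability $I^+_{aa'}/\pi_a$. Under the law $\pi_0\,d\Pb/\E\pi_0$, the environment seen from the walker is stationary. By antisymmetry and stationarity, the mean step is $\E\sum_aI_{0a}a/(2\E\pi_0)\ne0$. By Birkhoff's theorem, the walk has a nonzero asymptotic velocity with positive probability.

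Hence with positive probability $\cP_t$ contains a path that escapes to infinity with an asymptotic direction. By rotation invariance and ergodicity, each nonempty open set of directions almost surely contains such a direction. These events are analytic, hence measurable in the completed $\sigma$-field.

\textbf{Step two:} \emph{seeds.} Write $x=(x',x_d)$ and call $x_d$ the height. Fix $\delta>0$ and a finite $\frac1{20}$-net $\mathcal W$ of the ball $\{|w|\le2\}\subset\R^{d-1}$. All parameters below are chosen to work for every $w\in\mathcal W$.

Almost surely the cone $\{|x'-x_dw|<x_d/10\}$ contains a path whose height tends to infinity. For a large integer $s\ge3$, with probability at least $1-\delta/2$ there is one that starts below height $s$. Keep the part after its last visit to $\{x_d\le s\}$, and translate by $-s(w,1)$. The resulting path starts at a height less than $1$. Decrease $\ell$ so that $1/\ell$ is an integer and $2\sqrt d\,\ell<1$. For small $\ell$, with probability at least $1-\delta$ the set
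\[
\Sigma_w=\{x:\ x_d>0,\ |x'-x_dw|<(s+x_d)/10\}
\]
contains a path of unbounded height that starts below height $1-\sqrt d\,\ell$.

A \emph{seed} is a translate of $[-s,s]^{d-1}\times[-1,0]$ each of whose subcubes of side $\ell$ contains a point. Its \emph{position} is the center of its top face. The points of a seed lie in one component. If there is a seed at position $0$, every point of $\Sigma_w$ below height $1-\sqrt d\,\ell$ is adjacent to it.

For an integer $L\ge1$, let $Z_L$ be the set of points connected, inside $\Sigma_w\cap\{x_d\le L\}$, to a point below height $1-\sqrt d\,\ell$. Put
\[
W_L=\{x:\ x_d>L,\ \dist(x,Z_L)<1\}.
\]
With probability at least $1-\delta$, all the open sets $W_L$ are nonempty. If $W_L$ contains no Poisson point, then $W_{L'}=\emptyset$ for all $L'>L$. So the events that $W_L$ is nonempty but contains no point are disjoint. As $W_L$ is determined by the points of height at most $L$, it follows that
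\[
\sum_L\Pb(0<|W_L|\le V)\le e^{tV}\quad\text{for every }V .
\]
Thus $\Pb(|W_L|>V)\ge1-2\delta$ for all large $L$.

Tile the layer $\{L<x_d\le L+1\}$ by translates $B$ of the seed box. Condition on the points of height at most $L$, and split the process in the layer into two independent halves. We see that $B$ is a seed and has a point in $W_L$ with probability at least $c|W_L\cap B|$, where $c=c(s,\ell,t)>0$. These events are independent for different $B$. Choose $V$ with $e^{-cV}\le\delta$, and then $L$ large. The following event then has probability at least $1-3\delta$:
\begin{center}
$E_w$: some tile is a seed, has a point in $W_L$, and has position $(y',L+1)$ with $|y'-Lw|\le L/5$.
\end{center}
This event depends only on the bounded region $\{0<x_d\le L+1,\ |x'|\le3L\}$. Hence there is $t'<t$ at which every $E_w$ has probability at least $1-4\delta$.

\textbf{Step three:} \emph{oriented percolation at intensity $t'$.} With positive probability there is a seed at position $0$. Consider the sites $(i,k)$ with $k\ge0$ and $i+k$ even. We explore them level by level. A site is \emph{reached} if we have selected a seed, connected to the first one, at a position $(y',k(L+1))$ with $|y'-iLe_1|\le L/4$.

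For a reached site and each sign, choose $w\in\mathcal W$ with $|y'+Lw-(i\pm1)Le_1|\le L/20$. Call the site open if both corresponding translates of $E_w$ occur. In that case $(i\pm1,k+1)$ are both reached. Call all unreached sites open.

Given the points of height at most $k(L+1)$, the sites of level $k$ are $7$-dependent, and each is open with probability at least $1-8\delta$. By \cite{LSS}, they dominate independent variables whose parameter tends to $1$ as $\delta\to0$. So for small $\delta$ the open sites dominate supercritical oriented percolation. Then $\cP_{t'}$ has an infinite component with positive probability, and $t>t'\ge t_c$. \qed

\end{document}
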